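\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\dspec}{\,d_{\mathrm{spec}}\mu}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The interchange of integrals on $GL(n)$]{Bessel functions on $GL(n)$: a short proof of the interchange of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buttcane's theorem that the integral transforms in the $GL(4)$ Kuznetsov formula have kernels.
With a suitable truncation, the theorem reduces to non-stationary phase and the fact that a Jordan block has only one invariant subspace of each dimension.
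The proof is the same for every $GL(n)$, every relevant Weyl element and every spectral parameter.
It also gives the analytic continuation of the Bessel functions and their direct integral representation with constant one.
Separately, we prove by hand the estimates on dyadic boxes that were first obtained with computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Bessel functions of $GL(n,\R)$ are the kernels of the integral transforms in the Kuznetsov formula, and the first difficulty in studying them is to show that they exist.
For $n=2$ they are classical \cite{Kuz}.
A Kuznetsov formula for general $n$ was worked out by Li \cite[Sect.~11.6]{Gold}.
Buttcane constructed the kernels for $n=3$ in \cite{GL3}, conjectured their existence for all $n$ in \cite{GLnI}, and proved it for $n=4$ in \cite{GLnII}.

The proof in \cite{GLnII} cuts a divergent integral into dyadic boxes and passes the resulting tree of cases to a computer algebra system.
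A version by hand is reported there to take over forty pages without covering the long Weyl element.
The kernels are then identified with explicit integrals by means of differential equations and hypergeometric identities.
Recently Kim \cite{Kim} proved the convergence of those explicit integrals for every $n$ and found Mellin-Barnes representations for them.
He identifies them with the kernels for tempered principal series, assuming that the kernels exist as Whittaker integrals.

In this paper we replace the boxes by shells that are dilates of one another.
The existence of the kernels then follows from a single integration by parts argument, Lemma \ref{lem:main}, with no special coordinates and no cases.

\subsection{The Kuznetsov formula}
Let $G=GL(n,\R)/\R^+$, let $Y$ be its diagonal subgroup, and let $U$ be the upper-triangular unipotent subgroup.
Put
\[ \lambda(u)=u_{1,2}+\ldots+u_{n-1,n}, \qquad \psi(u)=e(\lambda(u)), \qquad e(t)=e^{2\pi it}. \]
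A Weyl element $w=w_{r_1,\ldots,r_\ell}$ is relevant if it is block antidiagonal, with identity blocks of sizes $r_1,\ldots,r_\ell$ from top right to bottom left.
The long element is $w_l=w_{1,\ldots,1}$.
Set $U_w=U\cap w^{-1}Uw$ and $\Ub_w=U\cap w^{-1}U^Tw$, and let $Y_w$ be the group of $y\in Y$ with $\psi(ywvw^{-1}y^{-1})=\psi(v)$ for all $v\in U_w$.

Up to normalization, the Kloosterman sums attached to $w$ are weighted by
\begin{equation}\label{eq:H}
H_w(f,y,g)=\int_{\Ub_w}\int_{i\mathfrak{a}_0^*(\Lambda)} f(\mu)W_\sigma(ywug,\mu,\delta)\dspec\ \overline{\psi(u)}\,du, \qquad y\in Y_w,\ g\in G.
\end{equation}
Here $W_\sigma$ is the Jacquet-Whittaker function of $O(n)$-type $\sigma$, and $f$ is a rapidly decaying test function.
The set $i\mathfrak{a}_0^*(\Lambda)$ of tempered parameters of weight $\Lambda$ is an affine subspace of $\{\Re\mu=\Lambda\}$, and the spectral measure on it has polynomial growth.
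One wants to take the $u$ integral first, but that integral does not converge absolutely.

\subsection{Results}
Let $\rho_i=\frac{n+1}{2}-i$.
For $R>0$, let $\alpha_R$ be conjugation by $\diag(R^{\rho_1},\ldots,R^{\rho_n})$, so that
\[ (\alpha_Rg)_{ij}=R^{j-i}g_{ij}. \]
A \emph{cutoff} is a function $h\in C_c^\infty(\Ub_w)$ equal to $1$ near the identity.
We truncate integrals over $\Ub_w$ by inserting $h(\alpha_R^{-1}u)$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $w$ be relevant.
There is a scalar function $K_w(y,\mu,\delta)$, smooth in $y\in Y_w$ and entire in $\mu$, with the following properties for every $\sigma$ and every cutoff $h$.
\begin{enumerate}
\item For all $A,B>0$ there is an $N$ such that, for $\|\Re\mu\|\le B$, $g\in G$ and $R\ge1$,
\[ \int_{\Ub_w}W_\sigma(ywug,\mu,\delta)\overline{\psi(u)}h(\alpha_R^{-1}u)\,du=K_w(y,\mu,\delta)W_\sigma(g,\mu,\delta)+O(R^{-A}Q^N) \]
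and $K_w(y,\mu,\delta)\ll Q^N$, where $Q=\|y\|\,\|g\|\,(1+\|\mu\|)$.
\item For every weight $\Lambda$ and every rapidly decaying $f$,
\[ H_w(f,y,g)=\int_{i\mathfrak{a}_0^*(\Lambda)} f(\mu)K_w(y,\mu,\delta)W_\sigma(g,\mu,\delta)\dspec. \]
\end{enumerate}
\end{thm}

In part (2), the outer integral of \eqref{eq:H} is the limit of its truncations, and we prove that this limit exists.
By dominated convergence it is the ordinary integral whenever that converges absolutely, which is the setting of \cite{GLnI,GLnII}.

Next we evaluate the kernel.
Define
\[ I_{\mu,\delta}(\diag(a_1,\ldots,a_n))=\prod_i\operatorname{sgn}(a_i)^{\delta_i}|a_i|^{\rho_i+\mu_i}, \qquad I^W_{\mu,\delta}(xau^T)=\psi(x)I_{\mu,\delta}(a), \]
for $x,u\in U$ and $a\in Y$.

\begin{thm}\label{thm:direct}
If $\Re\mu_1<\ldots<\Re\mu_n$, then for $y\in Y_w$, every cutoff $h$ and every $A>0$,
\[ \int_{\Ub_w}I^W_{\mu,\delta}(ywu)\overline{\psi(u)}h(\alpha_R^{-1}u)\,du=K_w(y,\mu,\delta)+O(R^{-A}) \qquad (R\to\infty), \]
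and the integral on the left converges absolutely.
\end{thm}

Finally, \cite{GLnII} phrases its convergence theorem in terms of one particular partition of unity $\{\chi_C\}$ on $\Ub_w$, into dyadic boxes of size $|C|$.
We recall it in Section \ref{sect:boxes}.
It plays no part in Theorems \ref{thm:main} and \ref{thm:direct}, but we also prove the theorem in that form.

\begin{thm}[Buttcane]\label{thm:boxes}
Let $y,t$ lie in a compact subset of $Y$, and set
\[ S_C=\int_{\Ub_w}\chi_C(u)W_\sigma(ywu,\mu,\delta)\overline{\psi(tut^{-1})}\,du. \]
\begin{enumerate}
\item Let $w=w_{n-1,1}$, or let $n=4$ and $w\in\{w_{121},w_{211},w_l\}$.
For all $A,B>0$ there is an $N$ with $S_C\ll|C|^{-A}(1+\|\mu\|)^N$ on $\|\Re\mu\|\le B$.
\item Let $w=w_{22}$.
If $W_\sigma$ belongs to a tempered representation, or to a sufficiently small deformation of one, then $\sum_CS_C$ converges absolutely.
\end{enumerate}
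\end{thm}

\subsection{Some notation}
We always have $\mu\in\C^n$ with $\sum\mu_i=0$, and $\delta\in\Z^n$.
For $y=\diag(a_1,\ldots,a_n)$ we write $y_i=a_i/a_{i+1}$.
Elements of $G$ are represented by matrices of determinant $\pm1$, and $\|g\|$ is the larger of the operator norms of $g$ and $g^{-1}$.
Unipotent groups carry Lebesgue measure in their entries.

Let $P$ be the group of block lower-triangular matrices with blocks of sizes $r_\ell,\ldots,r_1$.
Then $U_w=U\cap P$ and $U=U_w\ltimes\Ub_w$.
The unipotent radical of $P$ is $\Ub_w^T$.
We write $\mathfrak{n}$ for its Lie algebra, and note that $w\exp(\mathfrak{n})w^{-1}\subset U$.

\subsection{The conjectures}
Theorem \ref{thm:main} proves the Interchange of Integrals and Analytic Continuation Conjectures, as stated in \cite[Sect.~1.4]{GLnII}, for all $n$.
Theorem \ref{thm:direct} proves the Direct Integral Representation Conjecture with constant one, the integral being understood by analytic continuation outside the given cone.
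Theorem \ref{thm:boxes} is the Strong Interchange of Integrals in its explicit form, together with the Weak Interchange for $w_{22}$.
Thus Theorems \ref{thm:main} and \ref{thm:boxes} contain \cite[Thms.~7 and 8]{GLnII}.

Several ideas come from earlier work.
Over $p$-adic fields, the Jacquet integral \cite{CS} and the Bessel integral \cite{Baruch,LM} stabilize on large compact subgroups, and Proposition \ref{prop:T} is an Archimedean counterpart of this.
The dilation $\alpha_R$ is the one that defines Howe vectors (see \cite[Sect.~3]{Chai}).
Our use of a Jordan block is a form of the classical fact that a regular nilpotent element lies in a unique Borel subalgebra.
Kim \cite{KimII}, following Miller and Schmid, continued the Jacquet integral by a different integration by parts.
The proof of Theorem \ref{thm:direct} makes precise a heuristic of \cite[Sect.~1.5]{GLnII} and, like \cite{Kim}, reads off the kernel from one well-chosen vector.
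The graphs in Section \ref{sect:boxes} are modeled on those of Givental \cite{Giv}.

\subsection{Caveats}
\begin{enumerate}
\item As in \cite{GLnII}, we take $y\in Y_w$, which is what the Kuznetsov formula requires.
The formulation in \cite{GLnI} also allows non-diagonal $y$, and we do not treat that.
\item For $w_{22}$, evidence is given in \cite{GLnII} that the boxes do not decay rapidly.
This is compatible with Theorem \ref{thm:main}, which concerns shells.
For $n\ge5$ we claim nothing about boxes except at $w_{n-1,1}$.
\item We do not rederive the differential equations, power series, or Mellin-Barnes and related formulas of \cite{GLnII}.
\end{enumerate}

\section{Background}

\subsection{Functions of moderate growth}
The matrix units $E_{ij}$ act on smooth functions on $G$ by $E_{ij}F(g)=\frac{d}{ds}F(g\exp(sE_{ij}))|_{s=0}$.
Put
\[ \|F\|_{m,N}=\max_D\sup_{g\in G}\|g\|^{-m}|DF(g)|, \]
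where $D$ runs over products of at most $N$ of the $E_{ij}$.
Let $\mathcal{A}_m$ be the space of $F$ for which this is finite for all $N$.
Translation obeys
\begin{equation}\label{eq:translate}
\|F(a\,\cdot\,b)\|_{m,N}\ll\|a\|^m\|b\|^{m+2N}\|F\|_{m,N}.
\end{equation}

\subsection{Principal series}\label{sect:ps}
Let $\pi_{\mu,\delta}$ be the space of smooth $\Phi$ on $G$ with $\Phi(xag)=I_{\mu,\delta}(a)\Phi(g)$ for $x\in U$ and $a\in Y$.
The Jacquet integral
\begin{equation}\label{eq:Jacquet}
W_\Phi(g)=\int_U\Phi(w_lug)\overline{\psi(u)}\,du
\end{equation}
converges absolutely, and locally uniformly in $g$, when $\Re\mu_1>\ldots>\Re\mu_n$.

We use two kinds of vectors, both entire in $\mu$.
The first kind has a fixed restriction to $O(n)$.
The entries of $W_\sigma$ are the analytic continuations of \eqref{eq:Jacquet} for such vectors, the restrictions being matrix coefficients of $\sigma$.
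The second kind is
\[ \Phi_\omega(xaw_lu)=I_{\mu,\delta}(a)\omega(u), \qquad \omega\in C_c^\infty(U), \]
extended by zero off the open Bruhat cell.
For both kinds, $D\Phi$ lies in $\pi_{\mu,\delta}$ and so is controlled by its values on $O(n)$, where each derivative costs a factor $O(1+\|\mu\|)$.
Hence there is an $m=m(B)$ with
\begin{equation}\label{eq:Phibound}
\|\Phi\|_{m,N}\ll_N(1+\|\mu\|)^N \qquad\text{for } \|\Re\mu\|\le B.
\end{equation}

\subsection{Standard results}
Theorem \ref{thm:main} uses only (a) below, and Theorem \ref{thm:direct} also uses (b).
Facts (c) and (d) enter only in part (2) of Theorem \ref{thm:boxes}.
\begin{enumerate}
\item[(a)] The continuous linear forms $L$ on $\pi_{\mu,\delta}$ with $L(\Phi(\cdot\,x))=\psi(x)L(\Phi)$ for $x\in U$ form a space of dimension one \cite{Kostant}, \cite[Thm.~15.4.1]{Wallach}.
\item[(b)] If $\Re\mu=0$ and the $\mu_i$ are distinct, then permuting the pairs $(\mu_i,\delta_i)$ does not change the isomorphism class of $\pi_{\mu,\delta}$ \cite{Bruhat}.
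\item[(c)] Let $\epsilon>0$.
Suppose a representation is induced from discrete series and characters whose exponents have sufficiently small real parts.
Then its Whittaker functions satisfy $W(ak)\ll I_{0,0}(a)\|a\|^\epsilon$ for $a\in Y$ and $k\in O(n)$ \cite[Sect.~15.2]{Wallach}.
These are the representations meant in Theorem \ref{thm:boxes}(2).
\item[(d)] Let $\gamma$ be smooth and supported in a unit ball, and let $\phi$ be real with bounded $C^3$ norm.
If one partial derivative of $\phi$ of order $1$ or $2$ is $\gg1$ in absolute value on the support of $\gamma$, then $\int e(M\phi)\gamma\ll M^{-1/2}\|\gamma\|_{C^1}$ for $M\ge1$ \cite[Ch.~VIII, Prop.~5]{Stein}.
\end{enumerate}

\section{Interchange of Integrals}

\subsection{The main lemma}
Call $F\in\mathcal{A}_m$ \emph{$w$-equivariant} if there is a real linear form $\eta$ on $\mathfrak{n}$ with
\[ F(\exp(X)g)=e(\eta(X))F(g)\quad(X\in\mathfrak{n}), \qquad F(vg)=\psi(v)F(g)\quad(v\in U_w). \]
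Right translates and derivatives of $F$ have the same property, with the same $\eta$.
We abbreviate $[F]_N=(1+\|\eta\|)^N\|F\|_{m,N}$.

\begin{lem}\label{lem:main}
Let $\Omega\subset U$ be compact and disjoint from $U_w$, and let $h\in C^\infty(U)$ be supported in $\Omega$.
If $F$ is $w$-equivariant, then for $R\ge1$ and $N\ge0$,
\[ \int_UF(\alpha_Ru)\,e(-R\lambda(u))\,h(u)\,du\ll_{\Omega,m,N}R^{mn-N}[F]_N\|h\|_{C^N}. \]
\end{lem}

\begin{proof}
For a matrix unit $X=E_{pq}\in\mathfrak{n}$, write $u^{-1}Xu=\sum_{i,j}c_{ij}(u)E_{ij}$.
Keeping the strictly upper-triangular part gives a vector field on $U$,
\[ V_X=\sum_{i<j}c_{ij}(u)E_{ij}, \]
which does not depend on $R$.

First we show that $F_R:=F\circ\alpha_R$ does not oscillate along $V_X$.
Apply $F_R$ to the identity $\exp(sX)u=u\exp(su^{-1}Xu)$ and differentiate at $s=0$.
This gives
\[ V_XF_R=2\pi i\,R^{q-p}\eta(X)F_R-\sum_{i\ge j}R^{j-i}c_{ij}\cdot(E_{ij}F)_R \qquad\text{on } U. \]
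Since $p>q$, no positive power of $R$ occurs.
Each $E_{ij}F$ is again $w$-equivariant, so the formula can be iterated.
As $\|\alpha_Ru\|\le R^{n-1}\|u\|$, we get
\begin{equation}\label{eq:flat}
V_X^jF_R\ll R^{mn}[F]_N \qquad\text{on $\Omega$, for } j\le N.
\end{equation}

Next we show that at each $u\notin U_w$, the phase varies along some $V_X$.
Let $J=\sum_iE_{i+1,i}$.
Since $\lambda:U\to\R$ is a homomorphism,
\[ V_X\lambda(u)=\sum_ic_{i,i+1}(u)=\tr(u^{-1}XuJ)=(uJu^{-1})_{qp}. \]
Suppose this vanishes for every $E_{pq}\in\mathfrak{n}$.
Then $uJu^{-1}$ is block lower triangular, so it preserves each subspace $L=\langle e_{i+1},\ldots,e_n\rangle$ in the flag defining $P$.
Thus $u^{-1}L$ and $L$ are both $J$-invariant.
But $J$ is a single nilpotent Jordan block, whose only invariant subspace of dimension $d$ is $\ker J^d$.
Therefore $u^{-1}L=L$ for each $L$, and $u\in U\cap P=U_w$.

By a partition of unity depending only on $\Omega$, we may now assume that one $V_X\lambda$ is bounded away from zero on the support of $h$.
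Integrate by parts $N$ times, using
\[ e(-R\lambda)=\frac{V_X\,e(-R\lambda)}{-2\pi iR\,V_X\lambda}, \]
and apply \eqref{eq:flat}.
\end{proof}

\subsection{The truncated integrals}
For $h\in C_c^\infty(\Ub_w)$, put
\[ T_R(F,h)=\int_{\Ub_w}F(u)\overline{\psi(u)}h(\alpha_R^{-1}u)\,du. \]
If $F$ is $w$-equivariant, then $F\overline\psi$ is a function on $U_w\backslash U$.
We identify this quotient with $\Ub_w$, so that $U$ acts on $\Ub_w$ from the right and preserves $du$.

\begin{prop}\label{prop:T}
Let $F$ be $w$-equivariant and let $h$ be a cutoff.
The limit $T^w(F)=\lim_{R\to\infty}T_R(F,h)$ exists and does not depend on $h$.
For each $A>0$ there is an $N=N(A,m,n)$ with
\begin{equation}\label{eq:Tbound}
T^w(F)\ll[F]_N, \qquad T_R(F,h)-T^w(F)\ll R^{-A}[F]_N \quad (R\ge1).
\end{equation}
The convergence and these bounds persist, with a larger $N$, if a polynomial in $u$ is inserted in the integral.
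Finally,
\begin{equation}\label{eq:Tequiv}
T^w(F(\cdot\,x))=\psi(x)T^w(F) \qquad (x\in U).
\end{equation}
\end{prop}

\begin{proof}
Let $h'$ be smooth and supported in a fixed compact subset of $\Ub_w-\{I\}$.
Fix $h_0\in C_c^\infty(U_w)$ of integral one, and let $R^d$ be the Jacobian of $\alpha_R$ on $\Ub_w$.
Then
\[ T_R(F,h')=R^d\int_{U_w}\int_{\Ub_w}F(\alpha_R(vu))\,e(-R\lambda(vu))\,h_0(v)h'(u)\,du\,dv. \]
For $N\ge A+d+mn$, Lemma \ref{lem:main} gives
\begin{equation}\label{eq:shell}
T_R(F,h')\ll R^{-A}[F]_N\|h'\|_{C^N}.
\end{equation}

Taking $h'=h\circ\alpha_r^{-1}-h$ with $1\le r\le2$ bounds $T_{rR}(F,h)-T_R(F,h)$.
Summing dyadically gives the limit and \eqref{eq:Tbound}.
Taking $h'$ to be a difference of two cutoffs gives the independence of $h$.
A monomial in $u$ is homogeneous under $\alpha_R$, so it can be absorbed into $h'$ at the cost of a fixed power of $R$.

For \eqref{eq:Tequiv}, the substitution $u\mapsto ux^{-1}$ on $U_w\backslash U$ gives
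\[ T_R(F(\cdot\,x),h)=\psi(x)\bigl(T_R(F,h)+T_R(F,h')\bigr), \qquad h'(u)=h\bigl(u\,\alpha_R^{-1}(x^{-1})\bigr)-h(u). \]
Now $\alpha_R^{-1}(x^{-1})\to I$.
So for large $R$ these $h'$ have bounded derivatives and are supported in a fixed compact subset of $\Ub_w-\{I\}$, and \eqref{eq:shell} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Proposition \ref{prop:T} twice, first to the Jacquet integral and then to the Bessel integral.
Throughout, $\|\Re\mu\|\le B$.

For $\Phi\in\pi_{\mu,\delta}$, the function $\Phi(w_l\,\cdot\,g)$ is $w_l$-equivariant with $\eta=0$.
We may therefore define
\[ W_\Phi(g)=T^{w_l}\bigl(\Phi(w_l\,\cdot\,g)\bigr) \]
for every $\mu$.
This agrees with \eqref{eq:Jacquet} where that converges absolutely.
For the vectors of Section \ref{sect:ps} it is a locally uniform limit of entire functions of $\mu$, so it is the analytic continuation of \eqref{eq:Jacquet}.
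The linear form $\Phi\mapsto W_\Phi(I)$ is continuous by \eqref{eq:Tbound}, so $DW_\Phi=W_{D\Phi}$.
By \eqref{eq:Tequiv}, \eqref{eq:Tbound} and \eqref{eq:translate},
\begin{equation}\label{eq:Wbound}
W_\Phi(xg)=\psi(x)W_\Phi(g)\quad(x\in U), \qquad \|W_\Phi\|_{m',N}\ll\|\Phi\|_{m,N+N_0},
\end{equation}
where $m'$ and $N_0$ depend only on $B$ and $n$.
Fix $\omega$ with $\int_U\omega\overline\psi=1$.
Then $W_{\Phi_\omega}(I)=1$ for all $\mu$.

Now let $y\in Y_w$.
By \eqref{eq:Wbound} and the definition of $Y_w$, the function $W_\Phi(yw\,\cdot)$ is $w$-equivariant, with $\eta(X)=\lambda(ywXw^{-1}y^{-1})$ and $\|\eta\|\ll\|y\|^2$.
By Proposition \ref{prop:T}, the map $\Phi\mapsto T^w(W_\Phi(yw\,\cdot))$ is a linear form as in (a).
So it is a multiple of the nonzero form $\Phi\mapsto W_\Phi(I)$.
Call the multiple $K_w(y,\mu,\delta)$.
Replacing $\Phi$ by $\Phi(\cdot\,g)$, we obtain
\begin{equation}\label{eq:K}
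T^w\bigl(W_\Phi(yw\,\cdot\,g)\bigr)=K_w(y,\mu,\delta)W_\Phi(g) \qquad\text{for all } \Phi\in\pi_{\mu,\delta}.
\end{equation}
The error term in part (1) follows from \eqref{eq:Tbound}, \eqref{eq:translate}, \eqref{eq:Wbound} and \eqref{eq:Phibound}.

Taking $\Phi=\Phi_\omega$ and $g=I$ gives $K_w(y,\mu,\delta)=T^w(W_{\Phi_\omega}(yw\,\cdot))$.
The same estimates show that this is polynomially bounded, and that it is a locally uniform limit of entire functions of $\mu$.
An invariant derivative of $W_\Phi(ywu)$ in $y$ is a finite sum of terms $p(u)(DW_\Phi)(ywu)$ with $p$ a polynomial.
So the differentiated truncations also converge locally uniformly, and $K_w$ is smooth in $y$.

For part (2), integrate part (1) against $f(\mu)\dspec$.
Fubini's theorem applies because $h$ has compact support, and the error term integrates to $O(R^{-A})$.
Let $R\to\infty$. \qed

\section{Integral Representations}

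We prove Theorem \ref{thm:direct}.
Let $\mu',\delta'$ be $\mu,\delta$ in reverse order.
By (a) and (b), the representations $\pi_{\mu,\delta}$ and $\pi_{\mu',\delta'}$ have the same Whittaker functions for generic imaginary $\mu$.
By \eqref{eq:K} and analytic continuation,
\[ K_w(y,\mu',\delta')=K_w(y,\mu,\delta) \qquad\text{for all } \mu. \]

Assume $\Re\mu_1<\ldots<\Re\mu_n$ and take $\Phi_\omega\in\pi_{\mu',\delta'}$, so that \eqref{eq:Jacquet} converges absolutely.
Fix $g$.
For almost all $u\in U$ we can write $ug=\bar uax$ with $\bar u\in U^T$, $a\in Y$ and $x\in U$.
The map $u\mapsto x$ is the action of $g$ on the flag variety, with the usual Jacobian $dx=I_{0,0}(a)^{-2}du$.
Moreover
\[ \Phi_\omega(w_lug)=I_{\mu,\delta}(a)I_{0,0}(a)^{-2}\omega(x), \qquad I^W_{\mu,\delta}(gx^{-1})=\overline{\psi(u)}I_{\mu,\delta}(a). \]
So \eqref{eq:Jacquet} becomes
\begin{equation}\label{eq:conv}
W_{\Phi_\omega}(g)=\int_UI^W_{\mu,\delta}(gx^{-1})\omega(x)\,dx,
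\end{equation}
again with absolute convergence, and with the integral of the absolute value locally bounded in $g$.
In particular, $F(u):=I^W_{\mu,\delta}(ywu)$ is locally integrable on $U$.
Since $F\overline\psi$ is left $U_w$-invariant, $F$ is also locally integrable on $\Ub_w$.

Given $N\ge1$, choose $\omega$ so that $\int_Up\,\omega\overline\psi=p(I)$ for every polynomial $p$ of degree less than $N$.
Insert \eqref{eq:conv} into the truncated form of \eqref{eq:K} at $g=I$, and substitute $u\mapsto ux$.
This gives
\[ K_w(y,\mu,\delta)+O(R^{-A})=T_R(F,h_R), \qquad h_R(u)=\int_Uh\bigl(u\,\alpha_R^{-1}(x)\bigr)\omega(x)\overline{\psi(x)}\,dx. \]
The entries of $\alpha_R^{-1}(x)-I$ are linear in those of $x$, and are $O(R^{-1})$ on the support of $\omega$.
By Taylor's formula, $h_R-h=O(R^{-N})$, with support in a fixed compact set.
Finally, $|I^W_{\mu,\delta}|$ transforms by characters under left and right translation by $Y$, so $|F|$ is homogeneous under $\alpha_R$.
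Hence $T_R(F,h_R-h)\ll R^{c-N}$ with $c$ independent of $N$.
Taking $N\ge A+c$ finishes the proof. \qed

\section{The Dyadic Boxes}\label{sect:boxes}

We prove Theorem \ref{thm:boxes} by showing that the gradient of the phase is as large as its largest term.
For $w_{22}$ we also need the Hessian.
By compactness, this comes down to a few polynomial equations.

\subsection{Iwasawa decompositions}
We first recall the data in which the explicit conjecture is phrased \cite[Sects.~3.1 and 7]{GLnII}.
Write
\[ x_j=\sinh\theta_j, \quad \xi_j=\cosh\theta_j, \quad \tau_j=x_j/\xi_j, \quad s_j=1/\xi_j, \quad \partial_j=\partial/\partial\theta_j, \]
and $\xi_{12}=\xi_1\xi_2$, and so on.
For $w_{n-1,1}$, the coordinates on $\Ub_w$ are given by $u_{1,j+1}=x_j\xi_1\cdots\xi_{j-1}$.
For $w_{22}$ they are given by
\[ (u_{13},u_{14},u_{23},u_{24})=(x_2\xi_3,\ x_2x_3x_5+x_4\xi_{25},\ x_3,\ x_5\xi_3). \]
In the other three cases $(u_{12},u_{13},u_{14})=(x_1,x_2\xi_1,x_4\xi_{12})$, and
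\begin{align*}
w_{121}&: & u_{24}&=\frac{x_1(x_4-x_2x_6\xi_4)}{\xi_{12}}+\frac{x_5\xi_{46}}{\xi_1}, \qquad u_{34}=\frac{x_2x_4+x_6\xi_4}{\xi_2},\\
w_{211},\,w_l&: & u_{23}&=\frac{x_1x_2+x_3\xi_2}{\xi_1}, \qquad u_{24}=\frac{x_2x_3x_4+x_1x_4\xi_2+x_5\xi_{34}}{\xi_1},\\
w_l&: & u_{34}&=\frac{x_2x_4\xi_3+x_3x_5\xi_4+x_6\xi_{45}}{\xi_{23}}.
\end{align*}

The Gram-Schmidt process gives $ywu=x^*y^*k^*$, where $x^*\in U$, $y^*$ is positive diagonal, and $k^*\in O(n)$ has entries polynomial in the $s_j$ and $\tau_j$.
The phase is $\phi=\lambda(x^*)-\lambda(tut^{-1})$.
With
\[ [qp]=\tau_q\tau_p\,z_p/z_q, \qquad z_0=\tau_0=1, \qquad s_0=0, \]
the phases of \cite[Sect.~7]{GLnII}, with their bounded terms retained, read as follows.
\begingroup\allowdisplaybreaks
\begin{align*}
w_{n-1,1}:\quad&(z_1,\ldots,z_{n-1})=(\xi_1,\ \xi_1\xi_2,\ \ldots,\ \xi_1\cdots\xi_{n-1}),\\*
&\phi=-t_1[0,1]-\textstyle\sum_{i=1}^{n-2}y_i[i,i+1]+y_{n-1}[n-1,0];\\[4pt]
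w_{22}:\quad&(z_3,z_2,z_5,z_4)=(\xi_3,\ \xi_{23},\ \xi_{35},\ \xi_{245}),\\*
&\phi=-t_2[03]-y_1([35]+[24])+y_2[40]+y_3([32]+[54]);\\[4pt]
w_{121}:\quad&(z_1,z_2,z_4,z_6,z_5)=(\xi_1,\ \xi_{12},\ \xi_{124},\ \xi_{46}/\xi_2,\ \xi_{456}/\xi_1),\\*
&\phi=-t_1[01]-t_3([24]+[06])+y_1[50]+y_2(-[12]+[65])+y_3([20]+[46]);\\[4pt]
w_l:\quad&(z_1,\ldots,z_6)=(\xi_1,\ \xi_{12},\ \xi_{23}/\xi_1,\ \xi_{124},\ \xi_{345}/\xi_1,\ \xi_{456}/\xi_{23}),\\*
&\phi=-t_1[01]-t_2([12]+[03])-t_3([24]+[35]+[06])\\*
&\qquad+y_1[60]+y_2([30]+[56])+y_3([10]+[23]+[45]);\\[4pt]
w_{211}:\quad&(z_1,\ldots,z_5)\text{ as for }w_l,\\*
&\phi=-t_1[01]-t_2([12]+[03])-y_1([24]+[35])+y_2[50]+y_3([10]+[23]+[45]).
\end{align*}
\endgroup
View each bracket $[qp]$ as an arrow $q\to p$, and write $\phi=\sum b_{qp}\tau_q\tau_p$.
Thus the weight $b_{qp}$ is $z_p/z_q$ times the coefficient of $[qp]$.
Every case has three features.
\begin{enumerate}
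\item[(i)] $z_p/\xi_p$ is a monomial in those $\xi_q$ with $q$ listed before $p$.
\item[(ii)] Every vertex lies on a directed cycle through $0$.
\item[(iii)] $y_i^*=s_q|b_{qp}|$, where $[qp]$ is the last bracket multiplied by $y_i$.
\end{enumerate}

\subsection{The setup}
For a tuple $C$ of numbers $C_j\in\{1,2,4,\ldots\}$, put $|C|=\max C_j$.
The box $C$ is the set where $C_j\le\xi_j\le5C_j$ for all $j$.
Its components have bounded diameter in $\theta$.
The function $\chi_C$ is supported in this box, and its $\theta$-derivatives are bounded uniformly in $C$.
As in \cite[Sect.~7.2]{GLnII}, we allow an arbitrary amplitude.

\begin{prop}\label{prop:box}
There is a $c>0$ with the following property.
Let $\gamma$ be smooth and supported in the box $C$, with $\partial^\nu\gamma\ll_\nu|C|^{c|\nu|}$ for every multi-index $\nu$.
Suppose that $\max_iy_i^*\le|C|^c$ somewhere in the box.
Then $\int e(\phi)\gamma\,d\theta$ is $O_A(|C|^{-A})$ for every $A$ if $w\ne w_{22}$, and is $O(|C|^{-c})$ if $w=w_{22}$.
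\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Let $W$ be an entry of $W_\sigma$.
Differentiating it $N$ times along $(k^*)^{-1}E_{i,i+1}k^*$ multiplies $W(y^*k^*)$ by $(2\pi iy_i^*)^N$.
By \eqref{eq:Wbound}, the boxes on which $\max_i y_i^*>|C|^c$ throughout are therefore negligible.

On the other boxes, the amplitude is $\chi_CW(y^*k^*)\,du/d\theta$.
The matrices $(y^*k^*)^{-1}\partial_j(y^*k^*)$ are polynomial in the $s_i$ and $\tau_i$.
So each $\theta$-derivative of $W(y^*k^*)$ is bounded by finitely many $|DW(y^*k^*)|$.
By \eqref{eq:Wbound} and \eqref{eq:Phibound}, the proposition applies after dividing the amplitude by a fixed power of $|C|$.
Its proof uses finitely many derivatives for each $A$, so the dependence on $\mu$ is polynomial.
This gives part (1).

For $w_{22}$ we have $du/d\theta=\xi_3^3\xi_{25}^2\xi_4\asymp I_{0,0}(y^*)^{-1}$.
By (c), applied to the $DW$, it is enough to divide the amplitude by $|C|^{c/2}$.
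Hence $S_C\ll|C|^{-c/2}$, which is summable over the dyadic boxes.
\end{proof}

Let $M=\max|b_{qp}|$.
The proposition rests on the following lemma.

\begin{lem}\label{lem:grad}
There is a $\kappa>0$ such that, wherever $\max(1,y_1^*,\ldots,y_{n-1}^*)\le\kappa M$, we have $|\nabla\phi|\ge\kappa M$ if $w\ne w_{22}$, and $|\nabla\phi|+|\nabla^2\phi|\ge\kappa M$ if $w=w_{22}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:box}]
On a box, $M$ is constant up to bounded factors, and every derivative of $\phi$ is $O(M)$.
By (ii), $M\gg1$ and each $z_p^{\pm1}$ is bounded by a power of $M$.
By (i), so is each $\xi_p$.
Hence $M\gg|C|^{4c}$ for some $c>0$, and for large $|C|$ the lemma applies on the whole box.
If $w\ne w_{22}$, each integration by parts along $\nabla\phi$ gains a factor $|C|^c/M$.
If $w=w_{22}$, we cut the box smoothly into $O(1)$ pieces, and (d) gives $O(|C|^cM^{-1/2})$ on each.
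\end{proof}

The rest of the section proves Lemma \ref{lem:grad}.
If it fails, there is a sequence of $(\theta,y,t)$ along which $M\to\infty$ while the $y_i^*$ and $\nabla\phi$ are $o(M)$.
For $w_{22}$, $\nabla^2\phi$ is $o(M)$ as well.
Pass to a subsequence on which all $\tau_p$, $s_p$ and $b_{qp}/M$ converge, and from now on write $\tau_p$, $s_p$ and $\beta_{qp}$ for the limits.
Some $\beta_{qp}$ equals $\pm1$.
We reach a contradiction by showing that all of them vanish.

Since $s_p^2+\tau_p^2=1$, the relation $s_p\beta=0$ gives $\beta=\tau_p^2\beta$.
In particular, $s_p\beta=\tau_p\beta=0$ gives $\beta=0$.
We use this without comment.

For a vertex $p\ne0$, put
\[ \inn_p=\sum_{q\to p}\tau_q\beta_{qp}, \qquad \out_p=\sum_{p\to q}\tau_q\beta_{pq}, \]
and call $p$ \emph{balanced} if these are equal.
Each bracket is a product $(\tau_pz_p)(\tau_q/z_q)$, and by (i),
\[ \partial_p(\tau_pz_p)=z_p, \qquad \partial_p(\tau_p/z_p)=(2s_p^2-1)/z_p. \]
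A vertex $r$ listed after $p$ contributes a multiple of $\inn_r-\out_r$ to $\lim\partial_p\phi/M$, through the dependence of $z_r$ on $\xi_p$.
Earlier vertices contribute nothing.
Therefore
\begin{equation}\label{eq:flow}
\inn_p=(1-2s_p^2)\,\out_p \qquad\text{if all vertices after $p$ are balanced.}
\end{equation}
If in addition $s_p\out_p=0$, then $p$ is balanced too.

\subsection{Interchange of integrals for $w_{n-1,1}$}
The weight $b_{n-1,0}$ is bounded, so $\out_{n-1}=0$.
We descend through the vertices.
If $\out_p=0$, then \eqref{eq:flow} gives $\tau_{p-1}\beta_{p-1,p}=0$.
Also $s_{p-1}\beta_{p-1,p}=0$, by (iii) or because $s_0=0$.
So $\beta_{p-1,p}=0$ for every $p$.

\subsection{Interchange of integrals for $w_{22}$}
Here $\beta_{40}=0$, and $s_2\beta_{24}=s_5\beta_{54}=0$ by (iii).
The derivatives $\partial_4\phi$ and $\partial_2\partial_4\phi$ give
\[ \tau_2\beta_{24}+\tau_5\beta_{54}=0, \qquad \tau_2\tau_5\beta_{54}=0. \]
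Hence $\beta_{24}=\tau_2^2\beta_{24}=0$, and then $\beta_{54}=0$.
The remaining terms of $\phi$ are $-t_2x_3+\tau_3(y_3x_2-y_1x_5)$.
Applying $\partial_2$ and $\partial_3\partial_2$ gives $\tau_3\beta_{32}=s_3^2\beta_{32}=0$, so $\beta_{32}=0$.
In the same way $\beta_{35}=0$, and then $\partial_3$ gives $\beta_{03}=0$.

\subsection{Interchange of integrals for $w_{121}$}
By (iii), $s_5\beta_{50}=s_6\beta_{65}=s_4\beta_{46}=0$.
So the vertices $5,6,4$ are balanced:
\[ \tau_6\beta_{65}=\beta_{50}, \qquad \beta_{06}+\tau_4\beta_{46}=\tau_5\beta_{65}, \qquad \tau_2\beta_{24}=\tau_6\beta_{46}. \]
Both $b_{20}$ and $s_6b_{46}$ are bounded, so $\beta_{20}=s_6\beta_{46}=0$.
Also $\tau_6\beta_{46}^2=\tau_2\beta_{24}\beta_{46}=\tau_2\beta_{20}\beta_{06}=0$, so $\beta_{46}=0$.

If $\beta_{65}\ne0$, we get in turn $s_6=0$, $\beta_{50}\ne0$, $s_5=0$ and $\beta_{06}\ne0$.
This is impossible, because $b_{06}b_{65}b_{50}$ is bounded.
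So $\beta_{65}=\beta_{50}=\beta_{06}=0$.
Now $\tau_2\beta_{24}=0$ and $s_2\beta_{24}=s_6\beta_{06}=0$, so $\beta_{24}=0$.
Then \eqref{eq:flow} at $2$ gives $\tau_1\beta_{12}=0$, while $s_1\beta_{12}=-s_5\beta_{65}=0$.
Thus $\beta_{12}=0$, and \eqref{eq:flow} at $1$ gives $\beta_{01}=0$.

\subsection{Interchange of integrals for $w_l$}
Property (iii) and the formulas for the $z_p$ give
\begin{gather}
s_4\beta_{45}=s_5\beta_{56}=s_6\beta_{60}=0, \qquad s_1\beta_{01}=s_2\beta_{12}=s_3\beta_{23}=\beta_{10}=0, \label{eq:R1}\\
s_5\beta_{35}=s_2\beta_{24}, \quad s_5\beta_{45}=s_2\beta_{23}, \quad s_6\beta_{06}=s_3\beta_{35}, \quad s_6\beta_{56}=s_3\beta_{30}, \label{eq:R2}\\
\beta_{03}\beta_{30}=\beta_{06}\beta_{60}=0, \quad \beta_{24}\beta_{45}=\beta_{23}\beta_{35}, \quad \beta_{35}\beta_{56}=\beta_{30}\beta_{06}, \label{eq:R3}\\
\beta_{23}\ll s_2|\beta_{03}|, \qquad \beta_{30}\ll|\beta_{01}|. \label{eq:R4}
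\end{gather}
By \eqref{eq:R1}, the vertices $6,5,4$ are balanced:
\begin{gather}
\beta_{06}+\tau_5\beta_{56}=\beta_{60}, \tag{B6}\\
\tau_3\beta_{35}+\tau_4\beta_{45}=\tau_6\beta_{56}, \tag{B5}\\
\tau_2\beta_{24}=\tau_5\beta_{45}. \tag{B4}
\end{gather}
By \eqref{eq:R2}, (B6) and \eqref{eq:R1}, we have $s_3\out_3=s_6(\beta_{56}+\tau_5\beta_{06})=s_6\tau_5\beta_{60}=0$.
So $3$ is balanced as well:
\begin{equation}
\beta_{03}+\tau_2\beta_{23}=\beta_{30}+\tau_5\beta_{35}. \tag{B3}
\end{equation}
We now eliminate the weights, using \eqref{eq:R1}--\eqref{eq:R4} freely.
\begin{enumerate}
\item Suppose $\beta_{23}\ne0$.
Then $s_3=0$, $s_2\ne0$, $\beta_{03}\ne0$ and $\beta_{30}=0$.
Also $s_5\beta_{45}\ne0$, which forces $\beta_{56}=s_4=0$.
Put $\varepsilon=-\tau_3\tau_4=\pm1$.
Then (B5) reads $\beta_{35}=\varepsilon\beta_{45}$, and multiplying by $s_5/s_2$ gives $\beta_{24}=\varepsilon\beta_{23}$.
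Now (B4) becomes $\tau_2\beta_{23}=\tau_5\beta_{35}$, and (B3) gives $\beta_{03}=0$, a contradiction.
So $\beta_{23}=0$.

\item It follows that $s_5\beta_{45}=0$, and by (B4) that $\tau_5\beta_{45}^2=\tau_2\beta_{23}\beta_{35}=0$.
So $\beta_{45}=0$.

\item If $\beta_{56}=0$, then $\beta_{06}=\beta_{60}=\beta_{35}=0$.
Indeed, the first two are equal by (B6) and have product zero.
Then $s_3\beta_{35}=0$, and $\tau_3\beta_{35}=0$ by (B5).

\item Since $s_5\beta_{56}=0$, step (3) gives $s_2\beta_{24}=s_5\beta_{35}=0$.
With (B4), we get $\beta_{24}=0$.

\item Now $\out_2=0$, so \eqref{eq:flow} at $2$ and then at $1$ gives
\[ \tau_1\beta_{12}=0, \qquad \beta_{01}=(1-2s_1^2)\tau_2\beta_{12}. \]
If $\beta_{12}\ne0$, then $s_1=1$ and $s_2=0$, so $s_1\beta_{01}\ne0$, contrary to \eqref{eq:R1}.
Hence $\beta_{12}=\beta_{01}=\beta_{30}=0$.

\item Finally $s_6\beta_{56}=0$, and (B5) gives $\tau_6\beta_{56}^2=\tau_3\beta_{30}\beta_{06}=0$.
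So $\beta_{56}=0$.
Step (3) gives $\beta_{06}=\beta_{60}=\beta_{35}=0$, and (B3) gives $\beta_{03}=0$.
\end{enumerate}

\subsection{Interchange of integrals for $w_{211}$}
This is a special case of the previous calculation.
Define
\[ \tau_6=1, \quad s_6=0, \quad \beta_{56}=\beta_{50}, \quad \beta_{60}=\tau_5\beta_{50}, \quad \beta_{06}=\beta_{30}=0. \]
Then (B6) holds, and $\inn_p$ and $\out_p$ for $p\le5$ are given by the same expressions as for $w_l$.
Only two of the relations \eqref{eq:R1}--\eqref{eq:R4} need a new reason.
The relation $s_3\beta_{35}=0$ is (iii) for $y_1^*$.
The relation $\beta_{35}\beta_{50}=0$ holds because $b_{35}b_{50}\ll1/z_3\le\xi_1\ll M$.
So all the weights vanish, and Lemma \ref{lem:grad} is proved. \qed

\end{document}
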